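\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Clique colouring of binomial random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The clique chromatic number of a graph is the least number of colours with which its vertices can be coloured so that every maximal clique on two or more vertices receives at least two colours. McDiarmid, Mitsche and Pra\l{}at estimated this number for the random graph $\G(n,p)$ in eight ranges of $p$. We give a short proof of their theorem in full. All the lower bounds rest on a single union bound for the number of edges between two sets of vertices. The hardest upper bound follows from analysing first-fit colouring one vertex at a time.
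\end{abstract}

\section{Introduction and main results}\label{sec:intro}

The \emph{chromatic number} $\chi(G)$ of a graph $G=(V,E)$ is the least number of colours that can be assigned to the vertices without creating a monochromatic edge.

Our subject is a relaxation of this parameter. A \emph{clique} is a set of pairwise adjacent vertices, and it is \emph{maximal} if no larger clique contains it. In a \emph{clique colouring}, only maximal cliques with at least two vertices are forbidden to be monochromatic. The \emph{clique chromatic number} $\chi_c(G)$ is the least number of colours in a clique colouring. Thus $\chi_c(G)\le\chi(G)$, with equality when $G$ has no triangles, while two colours suffice for any complete graph.

\smallskip

Much is known for deterministic graphs. Three colours suffice for planar graphs~\cite{MS}, and $O(\Delta/\log\Delta)$ colours suffice for graphs of maximum degree $\Delta$~\cite{JMRS}. A bound in terms of the domination number appears in~\cite{BGGPS}. For the hardness of deciding whether two colours are enough, see~\cite{BGGPS,KT}.

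\smallskip

The \emph{binomial random graph} $\G(n,p)$ has vertex set $V=[n]$, and its edges are present independently, each with probability $p=p(n)$. The study of its clique chromatic number was begun by McDiarmid, Mitsche and Pra\l{}at~\cite{MMP}. Lower bounds for constant $p$ were then found by Alon and Krivelevich~\cite{AK} and sharpened by Demidovich and Zhukovskii~\cite{DZ}. Lichev, Mitsche and Warnke~\cite{LMW} described the sudden drop near $p=n^{-1/2}$, and Fernandez and Warnke~\cite{FW} showed that the order of magnitude is $(\log n)/p$ for most $p$ with $n^{-2/5}\ll p\ll1$.

\smallskip

Limits are taken as $n\to\infty$, and inequalities are claimed only for large $n$. An event holds \emph{with high probability} (\emph{whp}) if its probability tends to $1$. We write $f\ll g$ when $f/g\to0$ and $f\sim g$ when $f/g\to1$. Implicit constants may depend on any parameters that have been fixed. Logarithms without a base are natural, and an \emph{$s$-set} is a set of $s$ vertices.

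\smallskip

Our aim is a simple proof of the main theorem of~\cite{MMP}, which reads as follows.

\begin{theorem}[McDiarmid, Mitsche and Pra\l{}at]\label{thm:main}
Fix $\eps>0$, and let $\omega=\omega(n)$ satisfy $1\ll\omega\ll\sqrt{\log n}$. In each range below, $G\in\G(n,p)$ satisfies the stated estimates whp.
\begin{itemize}
\item[(a)] For $\omega\le pn<n^{1/2-\omega/\sqrt{\log n}}$: \ $\chi_c(G)\sim\chi(G)\sim\frac{pn}{2\log(pn)}$.
\item[(b)] For $n^{1/2-\omega/\sqrt{\log n}}\le pn<\sqrt{2n\log n}$: \ $\chi_c(G)=\Omega\big(p^{3/2}n/\sqrt{\log n}\big)$ and $\chi_c(G)\le\chi(G)\sim\frac{pn}{2\log(pn)}$.
\item[(c)] For $\sqrt{2n\log n}\le pn<n^{3/5-(6/\log n)^{1/2}}$: \ $\chi_c(G)=\Theta\big(p^{3/2}n/\sqrt{\log n}\big)$.
\item[(d)] For $n^{3/5-(6/\log n)^{1/2}}\le pn<n^{3/5}(\log n)^{3/5}$: \ $\chi_c(G)=n^{2/5+o(1)}$.
\item[(e)] For $n^{3/5}(\log n)^{3/5}\le pn<n^{2/3-\eps}$: \ $\chi_c(G)=\Omega(1/p)$ and $\chi_c(G)=O((\log n)/p)$.
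\item[(f)] For $pn=n^{2/3+o(1)}$ with $pn<n^{2/3}(\log n)^{4/9}$: \ $\chi_c(G)=n^{1/3+o(1)}$.
\item[(g)] For $n^{2/3}(\log n)^{4/9}\le pn<n^{1-\eps}$: \ $\chi_c(G)=\Omega(1/p)$ and $\chi_c(G)=O((\log n)/p)$.
\item[(h)] For $p=n^{-o(1)}$ with $p\le1-\eps$: \ $\chi_c(G)\le(1/2+o(1))\log_{1/(1-p)}n$.
\end{itemize}
\end{theorem}

Keeping only the exponents gives the step function discovered in~\cite{MMP}. Put $f(x)=x$ for $0<x<1/2$, and $f(x)=\min\{(3x-1)/2,\,1-x\}$ for $1/2<x<1$.

\begin{corollary}[\cite{MMP}]
Fix $x\in(0,1)$ with $x\ne1/2$. When $pn=n^{x+o(1)}$, whp $\chi_c(\G(n,p))=n^{f(x)+o(1)}$.
\end{corollary}

Let us describe the proof and what it owes to earlier work. For the lower bounds we show, as in~\cite{MMP}, that every large set $S$ contains a $k$-clique with no common neighbour outside $S$, for a suitable $k$. We follow~\cite{AK,LMW} in exposing the edges that leave $S$ first, and then applying Janson's inequality inside $S$. The difficulty is to show, for all $S$ at once, that few $k$-subsets of $S$ have a common neighbour outside $S$. In~\cite{LMW}, the closest earlier work, this is done by introducing a truncated random variable, concentrating it with a bounded differences inequality, and controlling the truncation error by a dyadic decomposition of the degrees.

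The main point of this paper is that Theorem~\ref{thm:main} needs none of those steps. It is enough to bound the \emph{total} number of edges from $S$ to the roughly $n^{1/k}$ outside vertices with most neighbours in $S$. That total limits the effect of these vertices, and by averaging it also limits the degree into $S$ of every other outside vertex. Edge counts between two sets are used to handle vertices of high degree in~\cite{AK,LMW} as well; what is new is that one such count does the whole job. The resulting Lemma~\ref{lem:key} also gives the sharp constant in part~(a), which the lower bound of~\cite{LMW} does not provide. The deletion arguments, the random sparsification and Vu's upper tail inequality used in~\cite{MMP} all disappear.

For the upper bounds, the colourings are essentially those of~\cite{MMP}: triangle-free classes in part~(c), and neighbourhoods (as in~\cite{BGGPS}) in parts (d)--(h). In~\cite{MMP} the triangle-free classes are built one after another, which requires a stochastic domination argument and several phases. We instead follow one vertex at a time, as in the standard analysis of greedy colouring that goes back to Grimmett and McDiarmid~\cite{GM}. Different classes then give independent trials. Parts (d)--(h) come from one first moment calculation, similar to the one for $p=1/2$ in~\cite{DZ}.

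\section{Preliminaries}

We use no result on clique colouring from the literature, only the following standard tools. Throughout the rest of the paper, $G\in\G(n,p)$.

Let $X$ be a binomial random variable with mean at most $\mu>0$. For every real $x>0$,
\begin{equation}\label{eq:tail}
\pr(X\ge x)\le(e\mu/x)^x,\qquad\text{and so}\qquad \pr(X\ge x)\le e^{-x}\ \text{ if }x\ge8\mu.
\end{equation}
The first bound is trivial for $x\le\mu$. Otherwise it is Markov's inequality for $z^X$ with $z=x/\mu$, because $\E z^X\le e^{\mu(z-1)}\le e^x$. By~\eqref{eq:tail} and a union bound over the vertices, whp the maximum degree of $G$ is at most
\begin{equation}\label{eq:D}
D=8pn+2\log n.
\end{equation}

Next come the inequalities of Harris~\cite{Harris} and Janson~\cite[Theorem~2.18]{JLR}. An event is \emph{decreasing} if it is preserved by deleting edges.

\begin{lemma}[Harris]\label{lem:harris}
Decreasing events $\mathcal A_1,\dots,\mathcal A_r$ satisfy $\pr(\bigcap_i\mathcal A_i)\ge\prod_i\pr(\mathcal A_i)$.
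\end{lemma}

\begin{lemma}[Janson]\label{lem:janson}
Let $k\ge2$, and let $\cF$ be a fixed non-empty family of $k$-sets. Put
\[
\mu=|\cF|\,p^{\binom k2}\qquad\text{and}\qquad\overline\Delta=\sum p^{2\binom k2-\binom{|J\cap J'|}2},
\]
where the sum is over all ordered pairs $(J,J')\in\cF^2$ with $|J\cap J'|\ge2$, including those with $J=J'$. The probability that no member of $\cF$ is a clique of $G$ is at most $\exp(-\mu^2/\overline\Delta)$.
\end{lemma}

\section{Upper bounds}

\subsection{Upper bounds for parts (a) and (b)}

\L{}uczak~\cite{L} proved that whp $\chi(G)\sim pn/(2\log(pn))$ whenever $pn\to\infty$ and $p\to0$. As in~\cite{MMP}, we quote this for the assertions about the ordinary chromatic number in (a) and (b). The upper bounds then follow from $\chi_c(G)\le\chi(G)$.

\subsection{Upper bound for part (c)}

Here all maximal cliques turn out to contain triangles, so it is enough to avoid monochromatic triangles.

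\begin{theorem}\label{thm:firstfit}
If $\sqrt{2(\log n)/n}\le p\le n^{-1/3}$, then whp $\chi_c(G)=O\big(p^{3/2}n/\sqrt{\log n}\big)$.
\end{theorem}

\begin{proof}
On average, at most $n^2p(1-p^2)^{n-2}\le n^2p\,e^{2-np^2}\le e^2p=o(1)$ edges lie in no triangle. Hence whp every colouring without a monochromatic triangle is a clique colouring.

Let $m=\lfloor\frac18p^{-3/2}\sqrt{\log n}\rfloor$. The bounds on $p$ give $mp\ge\log n$ and $n/m\ge n^{1/4}$. Call a graph \emph{sparse} if every set of at most $m$ vertices spans at most $4m^2p$ edges. By~\eqref{eq:tail} and a union bound over the $m$-sets, $G$ fails to be sparse with probability at most $n^me^{-4m^2p}\le n^{-3m}=o(1)$.

Colour the vertices $1,\dots,n$ in order, giving each the least positive integer that creates no monochromatic triangle. Let $q=\lceil2n/m\rceil$. Fix a vertex $v$, condition on the graph induced by $\{1,\dots,v-1\}$, and suppose that this graph is sparse. The colour classes just before $v$ is coloured are now determined. At most $n/m$ of them have more than $m$ vertices, so at least $n/m$ of the first $q$ classes (possibly empty) have at most $m$ vertices.

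Let $A$ be one of these small classes. It can accept $v$ provided that, for each of its at most $4m^2p$ edges, $v$ is not adjacent to both ends. By Lemma~\ref{lem:harris}, applied to the unexposed edges from $v$ to $A$, this has probability at least
\[
(1-p^2)^{4m^2p}\ge e^{-8m^2p^3}\ge n^{-1/8}.
\]
The classes are disjoint, so these events are independent for different $A$. Hence the conditional probability that $v$ receives a colour greater than $q$ is at most $(1-n^{-1/8})^{n/m}\le\exp(-n^{1/8})$.

Induced subgraphs of a sparse graph are sparse. Summing over $v$, the probability that $G$ is sparse and more than $q$ colours are used is therefore at most $n\exp(-n^{1/8})=o(1)$. So whp $\chi_c(G)\le q$, which has the required order.
\end{proof}

\subsection{Upper bounds for parts (d)--(h)}

One bound serves for all five parts.

\begin{theorem}\label{thm:nbhd}
Fix $\eps>0$, let $n^{-1/2}\le p\le1-\eps$, and put
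\[
t=\Big\lceil\log_{1/(1-p)}\big(\sqrt{n/p}\,\log^2n\big)\Big\rceil.
\]
Then whp $\chi_c(G)\le t+1$.
\end{theorem}

Since $\log\frac1{1-p}\ge p$, we have $t+1=O((\log n)/p)$, which gives the upper bounds in (d)--(g). In part~(h) we have $\sqrt{n/p}\,\log^2n=n^{1/2+o(1)}$ and $\log_{1/(1-p)}n\to\infty$, so $t+1=(1/2+o(1))\log_{1/(1-p)}n$, as required.

\begin{proof}
Note that $t=o(n)$, and let $T=\{1,\dots,t\}$. Colour each vertex of $G$ by its least neighbour in $T$, using colour $0$ if it has none. A clique of colour $i\in T$ can be extended by the vertex $i$, so it is not maximal.

It remains to consider colour $0$. For $j\ge2$, let $X_j$ count the maximal cliques of size $j$ in this colour. Such a clique $J$ has no edges to $T$; in particular it is disjoint from $T$, since each of its vertices has a neighbour in $J$. Moreover, $J$ has no common neighbour in $V\setminus(T\cup J)$. Thus for $2\le j\le n-t$,
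\[
\E X_j\le n^jp^{\binom j2}(1-p)^{tj}(1-p^j)^{n-t-j}\le\bigg(\frac{\sqrt{np^j}}{\log^2n}\bigg)^{j}e^{-p^j(n-t-j)},
\]
where we used $(1-p)^t\le\sqrt{p/n}/\log^2n$.

If $np^j\le\log^3n$, this is at most $(\log n)^{-j/2}$. Otherwise $e^{-\eps j}\ge p^j>1/n$, so $j\le(\log n)/\eps$ and $n-t-j\ge n/2$. In that case $\E X_j\le n^j\exp(-\frac12\log^3n)\le n^{-2}$. Hence $\sum_{j\ge2}\E X_j=o(1)$, and whp we have a clique colouring.
\end{proof}

\section{Lower bounds}

Let $S\subseteq V$. Following~\cite{LMW}, we call a subset of $S$ \emph{covered} if its vertices have a common neighbour in $V\setminus S$, and \emph{uncovered} otherwise. The first lemma records the two-round exposure of~\cite{AK,LMW}.

\begin{lemma}\label{lem:expose}
Let $2\le k\le s\le n$ be integers and let $\gamma,\pi\ge0$, all possibly depending on $n$. Suppose that $\binom ns\pi=o(1)$ and that
\begin{itemize}
\item[(i)] whp, in every $s$-set, the proportion of $k$-subsets that are covered is at most $\gamma$;
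\item[(ii)] for every fixed family $\cF$ of at least $(1-\gamma)\binom sk$ $k$-subsets of an $s$-set, the probability that no member of $\cF$ is a clique is at most $\pi$.
\end{itemize}
Then whp $\chi_c(G)>n/s$.
\end{lemma}

\begin{proof}
For a fixed $s$-set $S$, the family of uncovered $k$-subsets is determined by the edges leaving $S$, so it is independent of the edges inside $S$. By (ii), the probability that this family has at least $(1-\gamma)\binom sk$ members, none of them a clique, is at most $\pi$. By (i) and a union bound, whp every $s$-set $S$ has an uncovered $k$-subset $J$ that is a clique. Any maximal clique containing $J$ then lies inside $S$. So in a clique colouring all classes have fewer than $s$ vertices.
\end{proof}

The next lemma supplies condition (i) in every range. Recall $D$ from~\eqref{eq:D}.

\begin{lemma}\label{lem:key}
Fix an integer $k\ge2$. Let $1/n\le p\le n^{-1/k}(\log n)^{-3}$, let $s$ be an integer with $1/p\le s\le n/2$, and put
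\[
h=\lceil n^{1/k}\log^2n\rceil,\qquad K=\frac{3\log n}{\log(1/(hp))}.
\]
Then $3\le K\le3\log n$, and whp, in every $s$-set, the proportion of $k$-subsets that are covered is at most
\[
K\Big(\frac Ds\Big)^{k-1}+\Big(\frac3{\log n}\Big)^k.
\]
\end{lemma}

\begin{proof}
We have $1/n\le hp\le1/e$, which gives the bounds on $K$ and also $h\le s$. For disjoint sets $S$ and $W$ of sizes $s$ and $h$, the number $e(S,W)$ of edges between them is binomial with mean $shp$. By~\eqref{eq:tail},
\[
\pr\big(e(S,W)\ge Ks\big)\le(ehp/K)^{Ks}\le(hp)^{Ks}=n^{-3s}.
\]
There are at most $n^{s+h}\le n^{2s}$ such pairs. So whp all of them satisfy $e(S,W)\le Ks$, and the maximum degree is at most $D$. Assume that both properties hold.

Take any $s$-set $S$. For $w\notin S$, let $x_w$ be the proportion of vertices of $S$ that are adjacent to $w$. The neighbourhood of $w$ contains a proportion $\binom{x_ws}k/\binom sk\le x_w^k$ of the $k$-subsets of $S$. Let $W$ consist of $h$ vertices outside $S$ with the largest values of $x_w$. Then $\sum_{w\in W}x_w\le K$, and consequently $x_w\le K/h$ for every $w\notin S\cup W$. Also $x_w\le D/s$ for every $w$. The proportion of covered $k$-subsets is therefore at most
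\[
\sum_{w\in W}x_w^k+\sum_{w\notin S\cup W}x_w^k\le K\Big(\frac Ds\Big)^{k-1}+n\Big(\frac Kh\Big)^k,
\]
and the last term is at most $(3/\log n)^k$ by the choice of $h$.
\end{proof}

\subsection{Lower bound for part (a)}

We take $k=2$, and condition (ii) becomes a statement about independent edges. The range of part~(a) lies within that of the next theorem, since $n^{\omega/\sqrt{\log n}}=e^{\omega\sqrt{\log n}}\ge\log^3n$.

\begin{theorem}\label{thm:pairs}
If $pn\to\infty$ and $p\le n^{-1/2}(\log n)^{-3}$, then whp
\[
\chi_c(G)\ge(1-o(1))\frac{pn}{2\log(pn)}.
\]
\end{theorem}

\begin{proof}
Fix $\delta>0$ and let $s=\lceil(2+\delta)\log(pn)/p\rceil$, so that $e/p\le s\le n/2$. In Lemma~\ref{lem:key} with $k=2$ we have
\[
KD/s\le(3\log n)(8p^2n+2p\log n)=o(1).
\]
Hence condition (i) of Lemma~\ref{lem:expose} holds with some $\gamma=o(1)$. Condition (ii) holds with
\[
\pi=(1-p)^{(1-\gamma)\binom s2}\le e^{-(1-o(1))ps^2/2}\le(pn)^{-(1+\delta/2-o(1))s}.
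\]
As $\binom ns\le(en/s)^s\le(pn)^s$, we get $\binom ns\pi=o(1)$. So whp $\chi_c(G)>n/s$, and the theorem follows because $\delta$ was arbitrary.
\end{proof}

\subsection{Lower bounds for parts (b)--(g)}

For larger $k$, condition (ii) comes from Janson's inequality. The lower bound in~\cite{LMW} is a more general one of the same form as the next theorem.

\begin{theorem}\label{thm:cliques}
Fix an integer $k\ge3$ and a real $\eta>0$. If $1/n\le p\le n^{-1/k-\eta}$, then whp
\begin{equation}\label{eq:min}
\chi_c(G)=\Omega\bigg(\min\bigg\{\frac1p,\ \frac{p^{k/2}n}{(\log n)^{1/(k-1)}}\bigg\}\bigg).
\end{equation}
\end{theorem}

\begin{proof}
Let $C=C(k,\eta)$ be a large constant, and put
\[
s=\Big\lceil C\max\big\{pn,\ p^{-k/2}(\log n)^{1/(k-1)}\big\}\Big\rceil.
\]
It suffices to show that whp $\chi_c(G)\ge n/(2s)$. This is trivial if $s>n/2$, so assume that $s\le n/2$.

We have $s\ge C/p\ge C\log n$ and $s\ge Cpn$, so $D/s\le10/C$. In Lemma~\ref{lem:key} we have $hp\le n^{-\eta+o(1)}$, so $K\le4/\eta$. Thus for large $C$, condition (i) of Lemma~\ref{lem:expose} holds with $\gamma=1/2$.

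For condition (ii), first observe that
\begin{equation}\label{eq:subcliques}
s^jp^{\binom j2}=s\,(sp^{j/2})^{j-1}\ge Cs\log n\qquad\text{for }2\le j\le k.
\end{equation}
For $j=k$ this is immediate from the choice of $s$, and for $j<k$ it holds because $sp^{j/2}\ge Cp^{-1/2}\ge C\log n$.

Now let $\cF$ be a family of $k$-subsets of an $s$-set with $|\cF|\ge\frac12\binom sk\ge\frac12(s/k)^k$. Each member of $\cF$ shares exactly $j$ vertices with at most $\binom kjs^{k-j}$ members. So in the notation of Lemma~\ref{lem:janson}, using~\eqref{eq:subcliques},
\[
\frac{\overline\Delta}{\mu^2}\le\frac{s^k}{|\cF|}\sum_{j=2}^k\binom kj\frac1{s^jp^{\binom j2}}\le\frac{2(2k)^k}{Cs\log n}.
\]
If $C\ge4(2k)^k$, then (ii) holds with $\pi=n^{-2s}$. Since $\binom ns\pi\le n^{-s}$, Lemma~\ref{lem:expose} gives $\chi_c(G)>n/s$ whp.
\end{proof}

All that is left is to choose $k$. The minimum in~\eqref{eq:min} equals $1/p$ exactly when
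\begin{equation}\label{eq:switch}
np^{k/2+1}\ge(\log n)^{1/(k-1)}.
\end{equation}

\emph{Parts (b)--(e).} Take $k=3$ and $\eta=\min\{\eps,1/20\}$. Condition~\eqref{eq:switch} reads $pn\ge n^{3/5}(\log n)^{1/5}$. It fails in (b) and (c), where we obtain $\Omega(p^{3/2}n/\sqrt{\log n})$. It holds in (e), where we obtain $\Omega(1/p)$. In (d), both terms of the minimum are $n^{2/5+o(1)}$.

\smallskip

\emph{Part (f).} Take $k=4$ and $\eta=1/20$. Both terms of the minimum are $n^{1/3+o(1)}$.

\smallskip

\emph{Part (g).} Write $p=n^{-1/y}$, so that $3<y<1/\eps$, and take $k=\lceil y+1/3\rceil$. Then $4\le k\le1/\eps+2$. As $k$ has only boundedly many possible values, we may split the sequence of $n$ according to this value and treat $k$ as fixed. From $y\le k-1/3$ we get $1/y\ge1/k+1/(3k^2)$, so Theorem~\ref{thm:cliques} applies with $\eta=1/(3k^2)$.

If $k=4$, then~\eqref{eq:switch} holds because $np^3\ge(\log n)^{4/3}$ in this part. If $k\ge5$, then $y>k-4/3\ge(k/2+1)+1/6$, so $np^{k/2+1}\ge p^{-1/6}\ge n^{\eps/6}$ and~\eqref{eq:switch} holds again. In both cases whp $\chi_c(G)=\Omega(1/p)$.

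\smallskip

Part (h) asserts no lower bound, so Theorem~\ref{thm:main} is proved.

\section{Concluding Remarks}

We close with two comments on the reach of the argument.

\begin{itemize}
\item It covers somewhat wider ranges than Theorem~\ref{thm:main} asks for. By Theorem~\ref{thm:pairs}, the conclusion of (a) holds up to $p=n^{-1/2}(\log n)^{-3}$. By Theorems~\ref{thm:firstfit} and~\ref{thm:cliques}, the conclusion of (c) holds up to $p=n^{-2/5}(\log n)^{1/5}$.

\item It does not replace the later refinements of Theorem~\ref{thm:main}. Lemma~\ref{lem:key} needs $np^k$ to be small, so it cannot detect the factor $e^{-np^2}$ that governs the drop described in~\cite{LMW}. Also, a neighbourhood contains no maximal clique, so bounding the size of a single colour class cannot give more than order $1/p$. The additional factor $\log n$ in~\cite{AK,DZ,FW} comes from considering all the classes together. It would be interesting to know whether those proofs can be shortened in a similar way.
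\end{itemize}

\end{document}
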